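\documentclass[12pt]{amsart}
\usepackage[colorlinks]{hyperref}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\U}{{\mathcal U}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title[Inner geometry and the Whitney conditions]{Inner bi-Lipschitz
  triviality implies Whitney equisingularity for surfaces in $\C^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We prove that a family of isolated surface singularities in $\C^3$
  which is bi-Lipschitz trivial for the inner metric satisfies the
  Whitney conditions. The converse fails. So does the analogue for
  pairs of germs: the inner geometry of a surface in $\C^3$ does not
  determine its multiplicity, even when it is metrically conical.
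\end{abstract}

\maketitle
\section{Introduction}
How much of the position of a complex surface in its ambient space can
be measured from within the surface? The \emph{inner metric} records
only the lengths of paths, while the \emph{outer metric} records
ambient distance. Multiplicity and the Whitney conditions are defined
through lines and planes of the ambient space, so it is the outer
metric that one expects to see them. For curves this is so: every
irreducible curve germ is inner bi-Lipschitz equivalent to a line.

The outer metric of a surface determines its multiplicity
\cite{NP12,FFS18}. Neumann and Pichon \cite{NP12} show that a family
of normal surfaces in $\C^3$ with constant outer geometry is Zariski
equisingular, and hence Whitney equisingular. For the inner metric,
Birbrair, Fernandes and Neumann used separating sets to settle the
standard example of a family in which the Whitney conditions fail.

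\begin{theorem}[\cite{BFN09,BFN10}]
  The inner bi-Lipschitz type is not constant in the
  Brian\c{c}on--Speder family $x^5+z^{15}+y^7z+txy^6=0$ of \cite{BS75}.
\end{theorem}

The inner geometry of normal surface germs has since been classified
by Birbrair, Neumann and Pichon \cite{BNP14}. As far as we know, its
general relation to the Whitney conditions has not been determined. We
determine it here for hypersurfaces.

Let $X_t=\{f_t=0\}\subset\C^3$, $t\in(\C^\ell,0)$, be a holomorphic
family with $f_t(0)=0$, where $f_0$ has an isolated critical point at
$0$. We call it \emph{inner bi-Lipschitz trivial} if there are a
constant $K$ and homeomorphisms $h_t$ from a fixed neighborhood of $0$
in $X_0$ onto neighborhoods of $0$ in $X_t$ which fix $0$, distort
lengths of paths by a factor at most $K$, and tend uniformly to the
identity as $t\to0$. They need not be subanalytic. A fiber-preserving
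bi-Lipschitz trivialization of the total space, inner or outer,
provides such maps.

\begin{theorem}\label{th:main}
  An inner bi-Lipschitz trivial family of isolated surface
  singularities in $\C^3$ is Whitney equisingular.
\end{theorem}

Whitney equisingularity is equivalent to constancy of the Milnor number
$\mu$, the Milnor number $\mu^{(2)}$ of a generic plane section, and the
multiplicity $m$ \cite{Te73,BS76}. One might hope to prove Theorem
\ref{th:main} by recovering these numbers from the inner geometry of
each fiber. This cannot be done.

\begin{theorem}\label{th:mult}
  The isolated singularities
  $$(z^2-x^3-y^3)^2=x^{29}+2y^{29}\quad\text{and}\quad
  (z^3-x^4-y^4)^3=x^{13}+2y^{13}$$
  are metrically conical and inner bi-Lipschitz equivalent, and have
  multiplicities $4$ and $9$. More generally, for any finite set of
  primes $p$ there is one metric cone which is realized by isolated
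  singularities in $\C^3$ of all the multiplicities $p^2$.
\end{theorem}

Nagy and N\'emethi \cite{NN26} recently found a topologically constant
family of rational singularities in which an inner rate jumps. The
following hypersurface example shows that Theorem \ref{th:main} has no
converse.

\begin{theorem}\label{th:conv}
  The family $z^3+tx^2z^2+x^3yz+y^6+x^8=0$ is Whitney equisingular, but
  for small $t\ne0$ its fiber $X_t$ is not inner bi-Lipschitz
  equivalent to $X_0$.
\end{theorem}

Here is an outline of the proof of Theorem \ref{th:main}. The number
$\mu^{(2)}$ can be computed from the topology of the metric tangent cone
and two kinds of degrees: those of its components, and those of its
singular curves. The degrees are not metric invariants, but they can
be controlled in a family. The components are bounded by separating
sets in the sense of \cite{BF08,BFN09}, and this keeps their degrees
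constant. The degrees of the singular curves are semicontinuous.
Linking numbers relate the two kinds and force equality, except when
every thick zone of the link is a solid torus. That case is settled in
Section \ref{sec:tori} by the Abhyankar--Moh theorem and a local form
of it from knot concordance.

Our proof uses the uniform constant $K$. We do not decide whether it is
enough to assume that each $X_t$ is separately equivalent to $X_0$.

\section{Conical hypersurfaces of different multiplicities}
We begin with the proof of Theorem \ref{th:mult}. Let $p$ be a prime,
and let $a>p$ and $b>pa$ be prime to $p$. Take squarefree coprime forms
$g(x,y)$ and $h(x,y)$ of degrees $a$ and $b$. The surface
$$X=\{(z^p-g)^p=h\}$$
has multiplicity $p^2$. It is isomorphic to
$\{z^p=g+w,\ w^p=h\}\subset\C^4$.

Give $(x,y,z,w,\tau)$ the weights $(p,p,a,b,-1)$, and consider
$$z^p=g+\tau^{b-pa}w,\qquad w^p=h,\qquad (x,y,z,w)\ne0.$$
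On the fiber $\tau=0$ we have $(x,y)\ne0$ and $(z,w)\ne0$. This fiber
is smooth, and $\C^*$ acts freely on it. Near it, the quotient by $\C^*$
is therefore a resolution of $X$, with a single smooth exceptional
curve $E$. Since $E$ is a weighted complete intersection of degrees
$pa$ and $pb$,
$$-E^2=\frac{pa\cdot pb}{p^2ab}=1,\qquad
2\operatorname{genus}(E)=(p-1)(a+b-2).$$
The functions $x,y$ generate $\mathcal O(-pE)$ and $z$ vanishes to
higher order, so hyperplane sections have no base points on this
resolution. Thus $X$ has no thin piece in the sense of
\cite[Section 2]{BNP14}, and it is metrically conical by
\cite[Corollary 1.8]{BNP14}. Its link is the circle bundle of Euler
number $-1$ over $E$. Its inner type therefore depends only on the
genus.

Both $(p,a,b)=(2,3,29)$ and $(3,4,13)$ give genus $15$. Given finitely
many primes, choose a large genus divisible by each $p-1$. This fixes
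$a+b$ for each $p$, and one of the choices $a=p+1$, $a=p+2$ makes $a$
and $b$ prime to $p$.\qed

\section{The metric tangent cone}\label{sec:cone}
We use the following consequence of quasi-convex decomposition with
parameters \cite{KP06}. For a family $X_t$ as above there is a constant
$C$ such that, for small $t$ and every ball $B$ of radius $\rho$ near
$0\in\C^3$,
\begin{equation}\label{eq:diam}
  \begin{gathered}
  X_t\cap B\text{ has at most $C$ components,}\\
  \text{each of inner diameter at most }C\rho.
  \end{gathered}
\end{equation}

Let $X=\{f=0\}$ be an isolated singularity of multiplicity $m$, with
tangent cone $V$. Choose coordinates in which $z^m$ occurs in $f$, and
put $\pi(x,y,z)=(x,y)$. Let $\X$ be the normalization of
$$\{(q,\tau)\in\C^3\times\C:\tau^{-Nm}f(\tau^Nq)=0\},$$
where $N$ is divisible enough that the fiber $W$ of $\X$ over $\tau=0$
is reduced. The fiber over $\tau=r^{1/N}>0$ is $X/r$. The surface $W$ is
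finite over $V$. It is a complex model of the metric tangent cone of
\cite{BL07}.

The action $\lambda(q,\tau)=(\lambda^Nq,\lambda^{-1}\tau)$ of $\C^*$
lifts to $\X$. We divide all weights by $N$, so that $x,y,z$ have
weight $1$. Since the link of $X$ is connected, $W$ has a single point
$o$ over $0$, and $W-\{o\}$ is connected. Each orbit in $W-\{o\}$ covers
a punctured line of $V$, and we call the degree of this covering the
\emph{degree} of the orbit.

Near $w\ne o$, the space $\X$ is the product of a disk in the orbit
direction with a smoothing of a reduced curve germ. By \cite{BG80} the
Milnor fiber of such a smoothing is connected, and its first Betti
number $b(w)$ vanishes exactly when the curve is smooth. We use the
following notation.
\begin{itemize}
\item The orbits along which $W-\{o\}$ is singular are the $\Gamma_j$.
  The degree of $\Gamma_j$ is $n_j$, and $b_j>0$ is the value of $b$ on
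  it.
\item The components of the smooth part of $W-\{o\}$ are the $U_v$. The
  degree of $\pi$ on $U_v$ is $d_v$, and the degree of its generic
  orbit is $m_v$. The orbifold Euler characteristic of $U_v/\C^*$ is
  $\chi_v$.
\end{itemize}
The $\Gamma_j$ and $U_v$ play the roles of the thin and thick pieces of
\cite{BNP14}.

\begin{lemma}\label{le:formula}
  $1-\mu^{(2)}(X)=\sum_jn_j(1-b_j)+\sum_v(m_v\chi_v-d_v)$.
\end{lemma}
\begin{proof}
  Let $x$ be generic. In a Milnor ball, the curve $X\cap\{x=r\}$ is a
  smoothing of the generic plane section, so it has Euler
  characteristic $1-\mu^{(2)}$. For large $R$, its part with
  $|y|\ge Rr$ is unramified over the $y$--line and consists of annuli.
  After rescaling, the rest degenerates to $W\cap\{x=1,|y|\le R\}$. Each
  of the $n_j$ points on $\Gamma_j$ contributes $1-b_j$. The curve
  $U_v\cap\{x=1\}$ is an $m_v$--fold orbifold cover of $U_v/\C^*$ with
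  $d_v/m_v$ ordinary points removed.
\end{proof}

The next lemma is an inner version of Sampaio's rescaling argument
\cite{Sa16}. Primes will denote the objects attached to a second germ
$X'$.

\begin{lemma}\label{le:H}
  Let $h\colon(X,0)\to(X',0)$ be inner bi-Lipschitz. Along some
  sequence $r_i\to0$, the rescaled maps $X/r_i\to X'/r_i$ converge to a
  homeomorphism $H\colon (W,o)\to(W',o')$ with $b'\circ H=b$.
\end{lemma}
\begin{proof}
  Let $r_i\to0$, and let $q_i,\tilde q_i\in X/r_i$ converge in $\X$ to
  $w,\tilde w\in W$. Then
  \begin{equation}\label{eq:dist}
    w=\tilde w\iff\text{the inner distance from $q_i$ to $\tilde q_i$
      tends to }0.
  \end{equation}
  The forward implication follows from \eqref{eq:diam} and the
  connectedness of the local fibers. For the converse, distinct points
  of $W$ over one point of $V$ lie in different components of the
  preimage in $\X$ of a small neighborhood of that point, and a short
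  path cannot join these.

  By \eqref{eq:dist}, the Arzel\`a--Ascoli argument applies to the
  rescaled maps and their inverses, and gives $H$. For suitable radii
  and large $i$, the preimage of a Milnor fiber at $H(w)$ lies between
  two Milnor fibers at $w$. The inclusion of these two is a homotopy
  equivalence, so $b(w)\le b'(H(w))$. Symmetry gives equality.
\end{proof}

Thus $H$ matches $\Gamma_j$ with $\Gamma'_j$ and $U_v$ with $U'_v$, after
renumbering. Let $A_v$ be the normalization of the closure of $U_v$. It
consists of $U_v$, the vertex, and finitely many \emph{boundary orbits},
each covering some $\Gamma_j$. The points of $A_v$ over $w\in\Gamma_j$
are the local components of $U_v$ at $w$. So $H$ lifts to a
homeomorphism $A_v\to A'_v$, which preserves the degrees of these
coverings.

Distinct orbits $\gamma,\tilde\gamma$ of $A_v$, of degrees $a,\tilde a$,
have rational linking number
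\begin{equation}\label{eq:lk}
  \operatorname{lk}(\gamma,\tilde\gamma)=a\tilde a/d_v.
\end{equation}
Indeed, two generic linear forms each vanish on $d_v/m_v$ generic
orbits, and their divisors have intersection number $d_v$. A generic
orbit near $\gamma$ winds $m_v/a$ times along $\gamma$. The linking number
expresses $\tilde\gamma$ as a multiple of the meridian in
$H_1(A_v-\overline\gamma;\Q)$, so up to sign it is a topological
invariant. Degrees of two-dimensional cones are read from topology in a
similar way in \cite{FFS18}.

\section{Separating sets and the Whitney conditions}
In this section we prove Theorem \ref{th:main}, leaving one case to
Section \ref{sec:tori}. Let $X_t$ be inner bi-Lipschitz trivial.

\begin{lemma}\label{le:mu}
  The numbers $\mu$ and $m$ are constant.
\end{lemma}
\begin{proof}
  Choose Milnor radii $\rho\ll\rho'\ll\rho''$ for $X_0$, and let $t$ be
  small. Then $X_t\cap B_\rho$ has the homotopy type of a bouquet of
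  $2$--spheres, whose number is $\mu(X_0)$ minus the sum of the Milnor
  numbers of its singular points. Its inclusion in $X_t\cap B_{\rho''}$
  is a homotopy equivalence. By \eqref{eq:diam} this inclusion factors
  through the contractible set $h_t(X_0\cap B_{\rho'})$, so there are no
  spheres. Away from $0$, the normal surface $X_t\cap B_\rho$ is a
  topological manifold, hence smooth \cite{Mu61}. So $\mu$ is constant.
  Fern\'andez de Bobadilla and Pe\l ka \cite{FP24} proved that
  $\mu$--constant families are equimultiple.
\end{proof}

We can now use one projection $\pi$ for all $t$. By equimultiplicity,
$|z|\le C|(x,y)|$ on $X_t$, uniformly in $t$. The preimage in $X_t$ of a
small ball about $0\in\C^2$ is connected, since each of its components
contains $0$. By \eqref{eq:diam}, $|\pi(q)|$ is therefore uniformly
comparable to the inner distance from $q$ to $0$.

Apply Lemma \ref{le:H} to $h_t$, with $X=X_0$ and $X'=X_t$.

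\begin{proposition}\label{pr:deg}
  For small $t$ we have $d'_v=d_v$ and $n'_j\le n_j$ for all $v$ and $j$.
\end{proposition}
\begin{proof}
  We use integral currents \cite{Fe69}. Let $\omega$ be the K\"ahler
  form of $\C^2$. Fix a smooth non-increasing function $\eta$ on
  $[0,\infty)$ which is $1$ near $0$ and vanishes on $[1,\infty)$. For a
  current $T$ of dimension $2p$ in $\C^2$ put
  $$\theta(T,r)=c_p\,r^{-2p}\,T\bigl(\eta(|\cdot|/r)\,\omega^p\bigr),$$
  with $c_p$ chosen so that $\theta=1$ for complex linear subspaces. For
  an algebraic curve, $\theta$ is non-decreasing in $r$ and tends to the
  degree as $r\to\infty$. We will take $T_t=(\pi h_t)_*[R]$ for two
  choices of $R\subset X_0$. By a \emph{limit} we mean a subsequential
  limit of $T_{t_i}/r_i$, where $t_i\to0$ and $r_i\to0$.

  \emph{Components.} Let $L$ be the union of the tangent lines of the
  discriminant of $\pi|X_0$. For rational $\beta>1$ close to $1$, the
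  horn $\{u:\operatorname{dist}(u,L)\le|u|^\beta\}$ contains this
  discriminant. Outside the horn $\pi$ is a covering, with the same
  monodromy as $W\to\C^2$ over $\C^2-L$. Let $R$ be its component
  corresponding to $U_v$. The tangent cone of $\partial R$ has real
  dimension $2$, so $\partial R\cap B_r$ has $3$--volume $o(r^3)$. This is
  the separating set property. Hence $\partial T_t$ has mass $o(r^3)$ in
  $B_r$, uniformly in $t$, and every limit is an integer multiple of
  $[\C^2]$. In this case put $\nu=d_v$ and $\nu'=d'_v$.

  \emph{Singular orbits.} Choose a holomorphic arc in $\X$ through a
  point of $\Gamma_j$, not contained in $W$. Its image $R$ under
  $(q,\tau)\mapsto\tau^Nq$ is a curve in $X_0$. Reparametrize it radially
  by a Lipschitz map $\sigma$ of a disk, with $|\sigma(s)|$ comparable to
  $|s|$. As $r\to0$, the maps $\sigma(rs)/r$ converge in $\X$ to a
  covering $\sigma_0\colon\C^*\to\Gamma_j$, of some degree $\kappa>0$. In
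  this case put $\nu=\kappa n_j$ and $\nu'=\kappa n'_j$.

  We claim that every limit is now an integer multiple of an irreducible
  algebraic curve. Pass to a subsequence so that
  $h_{t_i}\sigma(r_is)/r_i$ converges to a proper Lipschitz map
  $g\colon\C\to V$. We may also assume that the discriminants of
  $X_{t_i}/r_i$, multiplied by suitable constants, converge to a nonzero
  polynomial $D$. Here terms of degree greater than the order of the
  discriminant of $X_0$ disappear in the limit.

  Suppose $s\ne0$ and $D(\pi g(s))\ne0$. Over a small ball about
  $\pi g(s)$, the surface $X_{t_i}/r_i$ is a disjoint union of graphs of
  bounded slope. By \eqref{eq:dist}, the preimage of one of these graphs
  lies between two Milnor fibers at $\sigma_0(s)$. This contradicts
  $b_j>0$. So $\pi g$ maps into the curve $D=0$.

  The fibers of $g$ are finite. Indeed, points with distinct images
  under $\sigma_0$ stay a definite inner distance apart in
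  $X_{t_i}/r_i$, so by \eqref{eq:diam} at most $C$ of them converge to
  one point of $\C^3$. As $\pi|V$ is finite, only finitely many points
  are sent by $\pi g$ to singular points of the curve $D=0$. Their
  complement is connected, so $\pi g$ maps into one irreducible
  component. The claim follows from the constancy theorem.

  \emph{Comparison.} In both cases $\theta(T_0,r)\to\nu$ as $r\to0$, and
  $|\theta(T_t,r)|\to\nu'$ along the sequence defining $H$. (For
  components, the part near $\pi^{-1}(L)$ has small volume and can be
  ignored.) Fix $\epsilon$ with $|\theta(T_0,r)-\nu|<\frac14$ on
  $(0,\epsilon]$. As $t\to0$ we have $\theta(T_t,r)\to\theta(T_0,r)$,
  locally uniformly on this interval.

  Suppose $\nu'>\nu$ for a sequence $t_i\to0$. Let $r_i$ be the largest
  $r\le\epsilon$ with $|\theta(T_{t_i},r)|=\nu+\frac12$. Then $r_i\to0$,
  and a corresponding limit $T$ satisfies
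  $$|\theta(T,1)|=\nu+\tfrac12,\qquad
  |\theta(T,r)|\le\nu+\tfrac12\quad\text{for }r\ge1.$$
  This is impossible, since $|\theta(T,r)|$ is non-decreasing and tends
  to an integer. For components, $\nu'<\nu$ would likewise give a limit
  with $|\theta(T,1)|=\nu-\frac12$, whereas $\theta(T,1)$ is an integer.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
  By Lemma \ref{le:mu} we need only show that $\mu^{(2)}$ is constant. By
  Lemma \ref{le:formula} and Proposition \ref{pr:deg}, it is enough to
  show that $H$ preserves each $n_j$ and each $m_v\chi_v$.

  Suppose first that there is no $\Gamma_j$. Then $W-\{o\}$ is a single
  $U_v$, and its Seifert fibered link is diffeomorphic to the link of
  $X_0$. If $\pi_1(U_v)$ is finite then $X_0$ is a simple singularity, and
  a $\mu$--constant deformation of it is trivial. Otherwise the generic
  orbit generates the center of $\pi_1(U_v)$. This group then determines
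  $\chi_v$ and the absolute value $d_v/m_v^2$ of the Euler number, so
  $m_v\chi_v$ is preserved.

  Now suppose there is some $\Gamma_j$. Then each $U_v$ has a boundary
  orbit, and there are three possibilities for $U_v/\C^*$.

  (a) \emph{Its orbifold fundamental group is not cyclic.} This group is
  then a nontrivial free product. So the generic orbit generates the
  center of $\pi_1(U_v)$, and $\chi_v$ is preserved. Let $\gamma$ be a
  boundary orbit, of degree $a$. The central generator lies in the
  peripheral subgroup of $\gamma$ and winds $m_v/a$ times along $\gamma$.
  Its linking number with $\gamma$ is $m_va/d_v$. Both numbers are
  preserved, hence so are $m_v$ and $a$.

  (b) \emph{It is $\C^*$ without cone points.} Then $\chi_v=\chi'_v=0$. If
  the boundary orbits have degrees $a,\tilde a$, then $a\tilde a$ is
  preserved by \eqref{eq:lk}. Neither factor can increase, by
  Proposition \ref{pr:deg}, so both are preserved.

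  (c) \emph{It is $\C$ with at most one cone point.} Then $U_v$ is
  homotopically a solid torus, whose core is an orbit of degree
  $m_v\chi_v$. If the boundary orbit has degree $a$, then $am_v\chi_v$ is
  preserved by \eqref{eq:lk}.

  Thus $n'_j=n_j$ whenever $\Gamma_j$ adjoins a component of type (a) or
  (b). If it adjoins none, then by connectedness $\Gamma_j$ is the only
  singular orbit and all components have type (c). In that case
  Proposition \ref{pr:tori} below gives $n_j=1$, and so $n'_j=1$ too.
  All $n_j$ are therefore preserved, and hence so is $m_v\chi_v$ in case
  (c).
\end{proof}

\section{Thick zones which are solid tori}\label{sec:tori}
We return to a single germ $X\subset\C^3$ and the notation of Section
\ref{sec:cone}. The whole section is occupied by the proof of the
following statement.

\begin{proposition}\label{pr:tori}
  Suppose that $W-\{o\}$ has exactly one singular orbit $\Gamma$, and
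  that each $U_v/\C^*$ is $\C$ with at most one cone point. Then $\Gamma$
  has degree $1$.
\end{proposition}

The first lemma follows the idea of Rudolph's proof \cite{Ru82} of the
Abhyankar--Moh theorem.

\begin{lemma}\label{le:disk}
  Let $g_\tau$ be a holomorphic family of maps from a disk to $\C^2$
  which are embeddings for $\tau\ne0$. If $g_0$ is not constant, then
  the image of each germ of $g_0$ is smooth.
\end{lemma}
\begin{proof}
  Choose local coordinates $(u,p)$ with $u\circ g_0$ not constant. For
  $0<|\tau|\ll\rho\ll1$, the local image of $g_\tau$ over $|u|\le\rho$ is
  an embedded disk in a bidisk, so its boundary is a slice knot. Over
  $|u|=\rho$ it is given by $p=\sum\tau^ic_i(u)$, where the $c_i$ are
  meromorphic Puiseux series. Order the terms first by the power of
  $\tau$ and then by the power of $u$. This exhibits the knot as an
  iterated cable of the link of the image of $g_0$. If that image is
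  singular, the knot is an iterated cable of a nontrivial torus knot.
  Such a knot is not slice: Hom's invariant $\varepsilon$ vanishes on
  slice knots, is nonzero on nontrivial torus knots, and remains nonzero
  under cabling \cite{Ho14}.
\end{proof}

Choose the kernel of $\pi$ and the form $x$ generically, and choose $y$
to vanish on $\Gamma$. Let $w_1,\dots,w_n$ be the points of
$\Gamma\cap\{x=1\}$. The group $G\subset\C^*$ of $N$--th roots of unity
permutes them transitively. Let $\Phi_a$ be the Milnor fiber at $w_a$
within $\{x=1\}$, taken as a branched cover of a small disk
$|y|\le\rho$. For $\tau\ne0$ the $\Phi_a$ are disjoint curves in the
$(y,z)$--plane. Each branch of $W\cap\{x=1\}$ at $w_a$ belongs to the
unique end of some $U_v/\C^*$.

Fix a component $U$ among the $U_v$. We separate its sheets by a tower
of smooth algebraic fourfolds $Y_k$ with $\C^*$--action. Each has a
submersion $\tau$, with zero fiber $S_k$, and $Y_0=\C^3\times\C$. Let
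$\U_{-1}$ be the set of all $U_v$. Suppose that $\X\to Y_0$ lifts to $Y_k$
near each member of $\U_{k-1}$. Let $\U_k$ consist of those members
whose image in $S_k$ has the same closure as that of $U$, and let $B_k$
be the union of their images.

\begin{lemma}\label{le:smooth}
  $B_k$ is a smooth locally closed surface in $S_k$, disjoint from the
  images of the other members of $\U_{k-1}$.
\end{lemma}
\begin{proof}
  Work in a slice transverse to the orbits. Each point of a member of
  $\U_{k-1}$ gives a family of embedded disks, whose limit branch is
  smooth by Lemma \ref{le:disk}. Different points give disjoint disks.
  Isolated intersections of curves in a smooth surface persist under
  deformation, so limit branches through a common point coincide.

  It remains to exclude a further branch of the closure of $B_k$ at a
  point $q\in B_k$. Such a branch would be the image of the end of every
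  member of $\U_k$, and would lie in the limit of some $\Phi_a$. Now
  $\Phi_a$ is disjoint from the disks converging to the first branch at
  $q$, so its limit contains that branch also. The first branch is then
  the image of the end of some $U_v$. This $U_v$ has the same image
  closure as $U$ at each stage up to $k$, so it lies in $\U_k$. Its end
  would thus map to both branches, which is absurd.
\end{proof}

To obtain $Y_{k+1}$, delete $\overline B_k-B_k$, blow up $B_k$, and keep
the chart in which $\tau$ generates the exceptional ideal. Locally
$B_k=\{\tau=F=0\}$, and the new coordinate is $P=F/\tau$. It is
holomorphic on $\X$ near the members of $\U_k$, so the construction
continues. The fiber $S_{k+1}$ is an affine line bundle over $B_k$.

Call $B_k$ \emph{complete} if $B_k/\C^*$ is compact, and \emph{open}
otherwise. If $B_k$ is open then $B_k/\C^*\cong\C$, and each member of
$\U_k$ is finite over $B_k$. Hence $\pi_1(B_k)$ is virtually cyclic. It
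follows that $B_k$ has at most one exceptional orbit, and that
$\pi_1(B_k)$ is cyclic. The complete stages precede the open ones. For
large $k$ the sheets are all separated, so $\U_k=\{U\}$, the map
$U\to B_k$ is birational, and $B_k$ is open.

\begin{lemma}\label{le:complete}
  If $B_k$ is complete, it is the complement of the vertex in a plane,
  in a quadric cone, or in a surface $Q^2=l_1l_2l_3$, where the $l_i$ are
  pairwise independent linear forms in $x,y$. Moreover
  $S_{k+1}=B_k\times\C$, with a coordinate $P$ of weight $\delta>1$.
\end{lemma}
\begin{proof}
  The smooth rational plane curve $B_0/\C^*$ is a line or a conic.
  Inductively, $B_k\subset B_{k-1}\times\C$ is defined by a monic
  homogeneous polynomial $F$, of degree $\nu_k$ in a coordinate of weight
  $\delta_k>1$. The next coordinate $F/\tau$ has weight
  $\nu_k\delta_k+1/N$. With its vertex, $B_k$ is a normal complete
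  intersection. By adjunction it carries a nowhere zero $2$--form of
  weight
  $$a_k=a_{k-1}-(\nu_k-1)\delta_k,$$
  where $a_0=2$ for the line and $a_0=1$ for the conic. The normalized
  closure of $U$ has a lens space as link, so it is a quotient of $\C^2$.
  The form pulls back to a holomorphic form on $\C^2$, so $a_k>0$. Hence
  $\nu_k=1$ with at most one exception. At the exception $B_{k-1}$ is a
  punctured plane, $\nu_k=2$ and $1<\delta_k<2$. Then $\delta_k=\frac32$,
  which gives the third surface.
\end{proof}

Over a generic $(x,y)$, the sheets of $X/\tau^N$ are power series $z_i$
in $\tau$. For two sheets write
$$z_i-z_j=\tau^{e_{ij}}\bigl(\Delta_{ij}+O(\tau)\bigr),\qquad
\Delta_{ij}\not\equiv0.$$
The algebraic function $\Delta_{ij}$ has weight $1+e_{ij}/N$. Suppose
sheet $i$ belongs to $U$. Its image in $S_k$ records $z_i$ modulo
$\tau^{k+1}$. So $e_{ij}=k+1$ means that the two sheets have the same
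image in $S_k$ but not in $S_{k+1}$. In that case
\begin{equation}\label{eq:J}
  \Delta_{ij}=(P_i-P_j)/J.
\end{equation}
Here $P$ is a fiber coordinate on $S_{k+1}$, and $J$ is defined as
follows. The relative form $\tau^{-k-1}dx\wedge dy\wedge dz$ restricts
to a nowhere zero form $\Omega\wedge dP$ on $S_{k+1}$, with $\Omega$ a
$2$--form on $B_k$, and $dx\wedge dy=J\Omega$. In particular $J$ has no
poles. In the first two cases of Lemma \ref{le:complete}, $J$ is nonzero
on the image of $\Gamma$, since $\pi$ is generic. In the third it is a
constant multiple of $Q$.

Now set $x=1$. Call the sheets of the $\Phi_a$ \emph{thin}, and say that
two of them \emph{converge} if $\Delta_{ij}\to0$ as $y\to0$. Assume, for
a contradiction, that $n\ge2$. Let $e$ be the largest $e_{ij}$ for thin
sheets $i,j$ in different $\Phi_a$.

\begin{lemma}\label{le:max}
  Two thin sheets which converge and have $e_{ij}=e$ lie in the same
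  $\Phi_a$.
\end{lemma}
\begin{proof}
  The $\Phi_a$ are disjoint. So the functions $\tau^e/(z_i-z_j)$, for
  $i,j$ in different $\Phi_a$, are the roots of a monic polynomial with
  coefficients holomorphic on $|y|\le\rho$. They remain bounded on
  $|y|=\rho$ as $\tau\to0$. By the maximum principle they are uniformly
  bounded on the disk. Hence $1/\Delta_{ij}$ is bounded when $e_{ij}=e$.
\end{proof}

\begin{lemma}\label{le:open}
  Let $i,j$ be thin sheets with $i$ in $U$ and $e_{ij}=k+1$. If $B_k$ is
  open, they converge.
\end{lemma}
\begin{proof}
  Since $B_k/\C^*$ is $\C$ with at most one cone point, there is a line
  $D\cong\C$ mapping to $B_k$ such that $\C^*\times D\to B_k$ is a finite
  unramified cover. Let $s$ be the coordinate of $D$. The bundle
  $S_{k+1}$ is algebraically trivial over $\C^*\times D$, so over $D$ it
  is a plane with coordinates $(s,P)$.

  By Lemma \ref{le:smooth}, applied to each member of $\U_k$, their
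  images cut out a smooth closed curve in this plane, finite over $D$.
  Each of its components is a finite unramified orbifold cover of $\C$
  with at most one cone point, and so is isomorphic to $\C$. Let $L_i$
  and $L_j$ be the components containing our two sheets. They are equal
  or disjoint.

  The Abhyankar--Moh theorem \cite{AM75} says that if two nonconstant
  polynomials embed $\C$ in $\C^2$, then one of their degrees divides the
  other. By repeatedly subtracting monomials in $s$ from $P$, we can
  therefore arrange that $P=o(s)$ on $L_i$ as $s\to\infty$. Let $F=0$ be
  the equation of $L_i$, monic in $P$. On $L_j\cong\C$ the function $F$ is
  identically zero or nowhere zero, hence constant. So $P=o(s)$ on $L_j$
  too.

  On $D$, the function $J$ is a nonzero polynomial, so
  $\Delta_{ij}=o(s)$ by \eqref{eq:J}. The function $x$ is a nonconstant
  polynomial on $D$, since it vanishes on some orbits but not on all.
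  Thus $|\Delta_{ij}|/|x|^{1+e_{ij}/N}\to0$ as $s\to\infty$. This ratio is
  constant along orbits, so the sheets converge.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:tori}]
  Choose thin sheets in different $\Phi_a$ with $e_{ij}=e$, and let $U$
  be the component containing the first. They do not converge, by Lemma
  \ref{le:max}. All the $w_a$ have the same image in $V$, so $e\ge1$. By
  Lemma \ref{le:open}, $B_{e-1}$ is complete. Let $B=B_l$ be the last
  complete stage, so that $l\ge e-1$, and write $B'=B_{l+1}\subset
  B\times\C$. By \eqref{eq:J}, the maximality of $e$ and Lemma
  \ref{le:max}:
  \begin{itemize}
  \item[$(*)$] Two thin sheets of $U$ which have the same image in $B$,
    and for which $(P_i-P_j)/J\to0$, lie in the same $\Phi_a$.
  \end{itemize}

  Let $G_0\subset G$ be the subgroup acting trivially on $B$. We claim
  that each $\zeta\in G_0$ fixes every $w_a$. If $\zeta$ acts trivially
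  on $B'$, this follows from $(*)$.

  Otherwise $\zeta$ multiplies $P$ by a nontrivial root of unity. Let $d$
  be the degree of the smooth curve $B'\cap\{x=1\}$ over the $y$--line.
  The poles of $P$ over $y=\infty$ have total order $\delta d$, so $P$ has
  at least $\delta d$ zeros on the completed curve. A zero on the curve
  itself is fixed by $\zeta$. It is simple, because $\zeta$ acts
  nontrivially on the tangent line there. It also lies on the one
  exceptional orbit, which meets $\{x=1\}$ in at most $d/2$ points. The
  remaining zeros are at the ends over $y=0$. These ends are permuted
  transitively by $G$, and together they have at most $d$ sheets. So on
  each thin sheet $P$ has order at least $\delta-\frac12>\frac12$ in $y$.
  Since $J$ has order at most $\frac12$, the claim again follows from
  $(*)$.

  If $B$ is a plane or a quadric cone then $G_0=G$, contradicting
  $n\ge2$. So $B$ is given by $Q^2=l_1l_2l_3$. Then $G_0$ has index $2$,
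  and it is the stabilizer of each $w_a$. The equations $s_i^2=l_i$ and
  $Q=s_1s_2s_3$ define an unramified cover $\widetilde B\to B$ with group
  $(\Z/2)^2$. Here $\widetilde B$ is the punctured cone over a conic, and
  $G_0$ acts trivially on it. Since $\pi_1(B')$ is cyclic, the preimage
  of $B'$ in $\widetilde B\times\C$ is disconnected. Choose two of its
  components. They have a common degree $\nu$ over $\widetilde B$.

  Consider $\prod(P_i-P_j)$, with $i$ running over the sheets of the
  first component and $j$ over those of the second. It has weight
  $\nu^2\delta$, so it has at least $4\nu^2\delta$ zeros on the conic. As
  the components are disjoint, these zeros lie among the at most four
  points over the image of $\Gamma$. At one of these points some factor
  $P_i-P_j$ vanishes to order at least $\delta>1$, while $J$ vanishes to
  order at most $1$. Neither of these two sheets can tend to a point over
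  $B'$, since $B'$ is smooth and locally closed. So both come from thin
  sheets of $U$, and by $(*)$ these lie in one $\Phi_a$.

  The two ends of $U\cap\{x=1\}$ containing these sheets therefore differ
  by an element of $G_0$. But $G_0\subset\C^*$ fixes $\widetilde B$ and
  preserves each component. So the two sheets lie on the same component,
  a contradiction.
\end{proof}

\section{A Whitney equisingular family with varying inner geometry}
Finally we prove Theorem \ref{th:conv}. Put
$f_t=z^3+tx^2z^2+x^3yz+y^6+x^8$. The multiplicity is $3$. A generic
plane section $y=ax+bz$ is semi-quasihomogeneous of degree $6$ for the
weights $(1,2)$ on $(x,z)$, so $\mu^{(2)}=10$.

The polynomial $f_0$ is Newton nondegenerate, with Newton number $52$.
Adding $x^2z^2$ removes a tetrahedron of height $1$, based in the plane
$y=0$, from the region under the Newton diagram. The normalized volume
and the normalized area in that plane drop equally, so the Newton
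number is unchanged. By \cite{Ko76} and semicontinuity,
$52\le\mu(f_t)\le\mu(f_0)=52$. The family is thus Whitney equisingular.

We distinguish the fibers by the following inner bi-Lipschitz invariant
property: \emph{loops of length $o(r^2)$ at distance comparable to $r$
from the origin can be contracted within inner distance $O(r^2)$.}

Let $t\ne0$ be small. The discriminant of $f_t$ with respect to $z$ has
initial form
$$y^2\,(t^2x^{10}-4x^9y-4t^3x^6y^4+18tx^5y^5-27y^{10}),$$
whose second factor is squarefree. It also contains the term
$-4t^3x^{14}$. So it consists of twelve smooth branches, which have
distinct tangents except for the pair $y=\pm2\sqrt t\,x^2+\cdots$. A
loop as above therefore projects into a bidisk of size comparable to
$r^2$ which, in suitable coordinates, meets the discriminant in at most
a coordinate disk. Since $X_t$ is normal, the components over this
bidisk are bidisks. On $X_t$ we have $z=O(r^2)$, so by \eqref{eq:diam}
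they lie within inner distance $O(r^2)$ of the loop that they contain.
Thus $X_t$ has the property.

Now let $t=0$. For $x=r$ and $|z|=r^{8/3}$, the equation $f_0=0$ has a
solution
$$y=-\frac{z^3+r^8}{r^3z}+o(r^{7/3}),$$
holomorphic in $z$ on an annulus of fixed modulus about this circle.
This gives a loop of length $O(r^{7/3})$ along which $z$ winds once
about $0$. On $X_0$ the function $z$ vanishes only where
$|y|=|x|^{4/3}$. It therefore has no zero within distance $O(r^2)$ of the
loop, and the loop cannot be contracted there. So $X_0$ does not have
the property.\qed

\end{document}
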